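\documentclass[a4paper]{article}
\title{On Hilbert's Tenth Problem for rings of $S$-integers of infinite extensions of degree prime to $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem, url}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
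\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\elb}{\overline{\mathfrak{l}}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\qu}{\mathfrak{q}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Small}{\mathsf{Small}}
\newcommand{\Grow}{\mathsf{Grow}}
\newcommand{\Ratio}{\mathsf{Ratio}}
\newcommand{\Equal}{\mathsf{Equal}}
\newcommand{\Val}{\mathsf{Value}}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a Galois extension of a number field, of degree prime to a prime number $\ell$, with infinitely many primes above a prime number $q$. Assuming Leopoldt's Conjecture at half of the $\ell$-adic primes, we prove that Hilbert's Tenth Problem over $\OO_L[1/\ell q]$ is undecidable as soon as some abelian variety has finite positive rank over $L$. The assumption follows from the $\ell$-adic Schanuel Conjecture, a proof of which has recently been announced. Unlike the criterion of Mazur, Rubin and Shlapentokh, ours puts no condition on the archimedean places of $L$. We also give examples.
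\end{abstract}

\section{Introduction}
Hilbert's Tenth Problem over a ring $R$ asks for an algorithm that decides whether a system of polynomial equations has a solution in $R$. There is none for $\Z$ \cite{Matiyasevich}, and none for the ring of integers of any number field \cite{KP, ABHS}. The latter theorem combines two ingredients: a construction of abelian varieties whose rank does not grow in an extension, and a criterion that derives undecidability from such a variety. We study the second ingredient for extensions of infinite degree.

We use the following notation. We write $\N$ for the set of positive integers and $\OO_L$ for the ring of integers of an algebraic extension $L/\Q$. An abelian variety $A$ over $L$ has \emph{finite positive rank} if $0<\dim_\Q A(L)\otimes\Q<\infty$. For $R=\OO_L[1/N]$, we say that Hilbert's Tenth Problem over $R$ is \emph{undecidable} if, for some number field $k\subseteq L$, no algorithm decides the solvability in $R$ of systems of polynomial equations with coefficients in $\OO_k$.

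\subsection{Stability of the rank and undecidability}
The following theorem builds on work of Poonen \cite{Poonen2002}, Cornelissen--Pheidas--Zahidi \cite{CPZ} and Shlapentokh \cite{Shlapentokh}.

\begin{thm}[Mazur--Rubin--Shlapentokh {\cite[Theorem~1.1]{MRS}}]\label{thm MRS}
Let $L$ be an algebraic extension of a number field $k$, and $A$ an abelian variety over $k$ such that $A(k)$ is infinite and $A(L)/A(k)$ is torsion. Suppose that $L$ is a number field, a totally real field, or a quadratic extension of a totally real field. Then $\OO_k$ is Diophantine over $\OO_L$.
\end{thm}

When $L$ has infinite degree, the proof needs inequalities at the real places, and these are expressed by sums of four squares. The results of this kind that we have found in the literature all have the same restriction on $L$ (see \cite[\S5]{MRS2026} for a recent account). This leaves the following problem.

\begin{prob}\label{problem}
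Let $L/\Q$ be an algebraic extension, with no condition on its archimedean places, over which some abelian variety has finite positive rank. Is Hilbert's Tenth Problem undecidable over $\OO_L$, or over the rings $\OO_L[1/N]$?
\end{prob}

For a related question of Mazur and Rubin, see \cite[Remark~5.3]{MRbig}.

\subsection{Extensions of degree prime to $\ell$}
In place of the real places we use a $\Z_\ell$-extension that is ramified at only half of the $\ell$-adic primes. The form of Leopoldt's Conjecture that this requires is recalled in \S\ref{section Leopoldt}. Our main result is the following.

\begin{thm}\label{thm main}
Let $k_0\subseteq k_1\subseteq\cdots$ be number fields with union $L$. Let $\ell$ and $q$ be prime numbers, possibly equal, and $F$ an imaginary quadratic field in which both split. Suppose that the following hold.
\begin{enumerate}[label=(\Alph*)]
\item Each $k_{n+1}/k_n$ is a Galois extension of degree prime to $\ell$. \label{A}
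\item For some prime $\qu_0\mid q$ of $k_0$, the primes of $k_n$ above $\qu_0$ have the same local degree for each $n$, and their number tends to infinity with $n$. \label{B}
\item Some abelian variety has finite positive rank over $L$. \label{C}
\item $\el$-adic Leopoldt's Conjecture holds for $k_nF$, for every $n$ and both primes $\el\mid\ell$ of $F$. \label{D}
\end{enumerate}
Then, for every $N\in\N$ divisible by $\ell$ and by $q$, the structure $(\N,+,\times)$ has a Diophantine interpretation in $\OO_L[1/N]$. In particular, Hilbert's Tenth Problem over $\OO_L[1/N]$ is undecidable.
\end{thm}

Condition~\ref{D} always holds under the following conjecture (Proposition~\ref{prop Schanuel}).

\begin{conjecture}[weak $\ell$-adic Schanuel Conjecture, {\cite[Conjecture~3.10]{CM}}]\label{conj Schanuel}
Any $\Q$-linearly independent $\ell$-adic logarithms of non-zero algebraic numbers are algebraically independent over $\Q$.
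\end{conjecture}

A proof of the $\ell$-adic Schanuel Conjecture, which contains Conjecture~\ref{conj Schanuel}, was announced by OpenAI in December 2026 \cite{OpenAI}. We have not checked that proof, so we keep the conjecture as a stated hypothesis.

Following \cite{MRbig}, we call $L$ \emph{big} if every positive integer divides the degree of some number field contained in $L$. For Galois extensions, Theorem~\ref{thm main} gives the following answer to the second half of Problem~\ref{problem}.

\begin{cor}\label{cor Galois}
Assume Conjecture~\ref{conj Schanuel} for all $\ell$. Let $L$ be a Galois extension of a number field. Suppose that $L$ is not big and has infinitely many primes above some prime number. If some abelian variety has finite positive rank over $L$, then there are prime numbers $\ell$ and $q$ such that Hilbert's Tenth Problem over $\OO_L[1/N]$ is undecidable for every $N\in\N$ divisible by both.
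\end{cor}

The splitting hypothesis is automatic if some prime is unramified and the Galois group has no open procyclic subgroup. The Galois group need not be solvable or finitely generated, every prime other than $\ell$ may divide its order infinitely often, and the ramification is unrestricted.

\begin{rem}\label{rem limits}
We do not solve all of Problem~\ref{problem}. The proof needs $\ell$ and $q$ to be invertible, so it does not apply to $\OO_L$ itself. It does not cover big fields, or fields in which every prime splits finitely. It also produces an interpretation of $\N$, and not a Diophantine definition of $\N$ as a subset.
\end{rem}

We outline the proof. As in Pheidas's work on function fields \cite{Pheidas}, integers are represented by valuations, so the task is to define their product. Since the degree is prime to $\ell$, the average $\Lambda(x)$ of the logarithms of $x$ at the primes above $\el$ depends continuously on $x$. Suppose that $x$ has valuation $e$ on a set $B$ of primes above $\qu_0$ and is a unit elsewhere. Then $\Lambda(x)$ is proportional to the \emph{product} of $e$ and the measure of $B$, and this is our source of multiplication. Condition~\ref{D} provides enough such $x$, but only when $e$ is divisible by a class number and a unit index that we cannot control. So at first we obtain only ratios of highly divisible integers. An irrational rotation of the circle then removes the unknown factor.

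\subsection*{Structure of the article}
In \S\ref{section notation} we fix the notation and define $\Lambda$. In \S\ref{section Leopoldt} we discuss Condition~\ref{D}. In \S\ref{section lemmas} we construct the basic Diophantine sets. Theorem~\ref{thm main} and Corollary~\ref{cor Galois} are proved in \S\ref{section proof}, and examples are given in \S\ref{section examples}.

\section{Notation and basic properties}\label{section notation}
In this section, in \S\ref{section lemmas} and in \S\ref{section proof}, we work under the assumptions of Theorem~\ref{thm main} and put $R\coloneqq\OO_L[1/N]$. After discarding finitely many $k_n$, we may assume that there is an abelian variety $A$ over $k_0$ such that $A(k_0)$ is infinite and $A(L)/A(k_0)$ is torsion.

Put $K_n\coloneqq k_nF$, $K\coloneqq K_0$ and $\LL\coloneqq LF$. By \ref{A}, the degree and all the local degrees of $K_n/K$ are prime to $\ell$. Fix a prime $\qu$ of $K$ above $\qu_0$. Since $q$ splits in $F$, Condition~\ref{B} holds for the fields $K_n$ and the prime $\qu$. Write $\ell\OO_F=\el\,\elb$ with $\qu\nmid\el$, and identify $F_\el$ with $\Q_\ell$. Write $F=\Q(\sqrt{-d})\subseteq\C$ with $d\in\N$ squarefree. Fix $h\geq2$ and $\varpi\in\OO_F$ such that
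\[
\varpi\OO_F=\elb^{\,h},\qquad \varpi\equiv1\pmod{\el^2}.
\]

For a prime $w\mid\ell$ of $\LL$, we normalize $\ord_w$ by $\ord_w\ell=1$. Let $x,y,\lambda\in\LL\otimes_FF_\el$, and let $s$ be a real number. We write
\begin{align*}
x\equiv y \pmod{\el^s} &\quad\text{if } \ord_w(x-y)\geq s \text{ for all } w\mid\el,\\
x\equiv_\el y \pmod{\lambda} &\quad\text{if } \ord_w(x-y)\geq\ord_w\lambda \text{ for all } w\mid\el.
\end{align*}
Unless stated otherwise, ``close'' and ``limit'' refer to the topology given by the first kind of congruence.

Let $\tau\colon\LL\otimes_FF_\el\to\Q_\ell$ be the normalized trace, which is $[K_n:F]^{-1}\Tr_{K_n/F}$ on $K_n\otimes_FF_\el$. If $x\in K_n^\times$ is a unit at all primes above $\el$, we put
\[
\Lambda(x)\coloneqq\tau(\log x)=\frac{\log\Nm_{K_n/F}(x)}{[K_n:F]}\in\Q_\ell .
\]
This does not depend on $n$. The map $\Lambda$ is a homomorphism, and it vanishes on $\OO_\LL^\times$ because $\OO_F^\times$ is finite.

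Fix an $F$-basis $(\omega_i)_i$ of the kernel of $\Tr_{K/F}$ with $\omega_i\in\ell\OO_K$.

\begin{lem}\label{lem c}
There is an integer $c\geq2$ with $\ord_\ell\log\varpi\leq c$ such that the following hold for every $s\geq2$.
\begin{enumerate}
\item If $x\equiv0\pmod{\el^s}$, then $\ord_\ell\tau(x)\geq s-c$.
\item If $x\in\LL$ and $x\equiv1\pmod{\el^s}$, then $\ord_\ell\Lambda(x)\geq s-c$ and $\Lambda(x)\equiv\tau(x-1)\pmod{\el^{2s-c}}$.
\item If $\lambda\in K$ and $\ord_\ell\tau(\lambda\omega_i)\geq s$ for all $i$, then $\lambda\equiv\tau(\lambda)\pmod{\el^{s-c}}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\log\varpi\neq0$ since $\varpi$ is not a root of unity. The first assertion holds because $\ord_\ell[K_n:F]$ is independent of $n$. The second follows from the first and from $\log x\equiv x-1\pmod{\el^{2s-1}}$. For the third, $\lambda_0\coloneqq\lambda-\tau(\lambda)$ has trace zero and satisfies $\tau(\lambda_0\omega_i)=\tau(\lambda\omega_i)$, and the trace form is non-degenerate on the elements of trace zero.
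\end{proof}

The same constructions apply with $(\elb,\overline{\varpi})$ in place of $(\el,\varpi)$. We mark the resulting objects with a bar, and we choose one $c$ that works for both.

Let $X$ be the set of primes of $\LL$ above $\qu$. Let $v$ be the valuation of $K$ at $\qu$ with value group $\Z$, and $v_w$ its extension at $w\in X$. Let $\mu$ be the probability measure on $X$ for which the set of primes above a prime $\mathfrak{Q}\mid\qu$ of $K_n$ has measure $[(K_n)_{\mathfrak{Q}}:K_\qu]/[K_n:K]$. By \ref{B}, this measure is the same for all $\mathfrak{Q}\mid\qu$ of a given $K_n$. A \emph{$\qu$-unit} is an element of $\LL^\times$ that is a unit at all primes outside $X$.

\begin{lem}\label{lem integral}
There is $\kappa\in\Q_\ell^\times$ such that $\Lambda(y)=\kappa\int_Xv_w(y)\,d\mu(w)$ for every $\qu$-unit $y$.
\end{lem}
\begin{proof}
On the $\qu$-units of $K$, the map $\Lambda$ vanishes on the kernel of $v$, so it equals $\kappa v$ for some $\kappa\in\Q_\ell$. The norm to $F$ of a generator of a positive power of $\qu$ is not a root of unity, so $\kappa\neq0$. For a $\qu$-unit $y\in K_n$, we have $\Lambda(\Nm_{K_n/K}y)=[K_n:K]\Lambda(y)$ and $v(\Nm_{K_n/K}y)=[K_n:K]\int_Xv_w(y)\,d\mu(w)$. The assertion follows.
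\end{proof}

\section{On $\el$-adic Leopoldt's Conjecture}\label{section Leopoldt}
Let $F$ be an imaginary quadratic field in which $\ell$ splits, $\el\mid\ell$ a prime of $F$, and $M/F$ an extension of finite degree $m$. The group $\OO_M^\times$ has rank $m-1$, and its logarithms lie in the kernel $H_M$ of the trace $M\otimes_FF_\el\to\Q_\ell$, which has dimension $m-1$. We say that \emph{$\el$-adic Leopoldt's Conjecture holds for $M$} if these logarithms span $H_M$ over $\Q_\ell$.

This is $\Sigma$-adic Leopoldt's Conjecture, as in \cite{Maire} and \cite[\S3]{Yanagisawa}, for the set $\Sigma$ of primes of $M$ above $\el$. By class field theory, it says that $M$ has only one $\Z_\ell$-extension unramified outside $\Sigma$, namely the one coming from $F$. It holds when $M/F$ is abelian \cite{Brumer}. We use it in the following form, where $\Lambda(x)=m^{-1}\log\Nm_{M/F}(x)$ as before.

\begin{lem}\label{lem approx}
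Suppose that $\el$-adic Leopoldt's Conjecture holds for $M$.
\begin{enumerate}
\item For every sufficiently small $z\in H_M$, the element $\exp z$ is a limit of elements of $\OO_M^\times$.
\item Let $g\in M^\times$ be a unit at all primes above $\el$. Then there is $t\in\N$ such that, for every $e\in t\N$, the element $\exp(e\Lambda(g))\in\Z_\ell^\times$ is defined and is a limit of elements of $g^e\OO_M^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
The units that are congruent to $1$ modulo $\el^2$ have finite index in $\OO_M^\times$. The closure of the group of their logarithms is a $\Z_\ell$-module that spans $H_M$, so it is open in $H_M$. This proves the first assertion. For the second, take $t$ so that $g^t$ is sufficiently close to $1$, and apply the first assertion to $z=e\Lambda(g)-\log g^e$.
\end{proof}

The next argument is standard; compare \cite[Lemma~1.2.1]{HT} and \cite[\S8.4]{Yanagisawa}.

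\begin{prop}\label{prop Schanuel}
Conjecture~\ref{conj Schanuel} implies $\el$-adic Leopoldt's Conjecture for every finite extension $M/F$.
\end{prop}
\begin{proof}
Regard $\overline{\Q}$ as a subfield of $\C$, and fix $\iota\colon\overline{\Q}\to\overline{\Q_\ell}$ that induces $\el$ on $F$. Let $\sigma_1,\dots,\sigma_m$ be the $F$-embeddings $M\to\overline{\Q}$. They represent each complex place of $M$ once, and the $\iota\sigma_i$ are the $\ell$-adic embeddings above $\el$. Let $\varepsilon_1,\dots,\varepsilon_{m-1}$ be fundamental units of $M$. Let $\eta_1,\dots,\eta_r$ be a basis, modulo torsion, of the group generated by all $\sigma_i\varepsilon_j$. Write $\sigma_i\varepsilon_j=\zeta_{ij}\prod_\nu\eta_\nu^{a_{ij\nu}}$ with roots of unity $\zeta_{ij}$, and put
\[
P(Y_1,\dots,Y_r)\coloneqq\det\Bigl(\sum_\nu a_{ij\nu}Y_\nu\Bigr)_{1\leq i,j\leq m-1}.
\]
The value of $P$ at $(\log\abs{\eta_\nu})_\nu$ is a non-zero multiple of the regulator of $M$, so $P\neq0$. The numbers $\log\iota\eta_\nu$ are linearly independent over $\Q$, hence algebraically independent. Therefore $\det(\log\iota\sigma_i\varepsilon_j)_{1\leq i,j\leq m-1}=P((\log\iota\eta_\nu)_\nu)$ is not zero.
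\end{proof}

\section{Lemmas on Diophantine sets}\label{section lemmas}

\subsection{Valuations}
By an argument of Denef \cite{Denef}, the set $R\setminus\{0\}$ is Diophantine over $R$. Indeed, let $p_1,p_2$ be distinct primes not dividing $N$. By the Chinese Remainder Theorem, $x\in R$ is non-zero if and only if it divides $(1+p_1y_1)(1+p_2y_2)$ for some $y_1,y_2\in R$.

We write the elements of $\LL$ as $(x+y\sqrt{-d})/u$ with $x,y,u\in R$ and $u\neq0$. We call a subset of $\LL^j$ \emph{Diophantine} if the set of tuples over $R$ that represent its elements is Diophantine over $R$. Polynomial equations and inequations over $\LL$ define Diophantine sets, and finite unions, finite intersections and projections of Diophantine sets are Diophantine. The sets $R$ and $L$ are Diophantine. So is $\OO_\LL[1/N]$, which consists of the roots in $\LL$ of monic quadratic polynomials over $R$.

We need the following result, which extends a method of Poonen \cite{Poonen2009} for quaternion algebras.

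\begin{thm}[Dittmann {\cite[\S2]{Dittmann}}]\label{thm Dittmann}
Let $D$ be a central simple algebra of prime degree over a totally imaginary number field $M$. Let $S$ be the set of reduced traces of the elements of $D$ of reduced norm $1$. Then $S+S$ is the set of elements of $M$ that are integral at every prime where $D$ does not split.
\end{thm}

\begin{lem}\label{lem valuation}
For every prime $\pe$ of $K$, the ring $\OO_{\LL,\pe}$ of elements of $\LL$ that are integral at all primes above $\pe$ is Diophantine.
\end{lem}
\begin{proof}
Let $\pe'\neq\pe$ be a prime of $K$, and let $D$ be a central simple algebra of degree $\ell$ over $K$ that is non-split exactly at $\pe$ and $\pe'$. The local degrees of $K_n/K$ are prime to $\ell$, so $D\otimes_KK_n$ is non-split exactly above $\pe$ and $\pe'$. Applying Theorem~\ref{thm Dittmann} to every $K_n$, we see that $\OO_{\LL,\pe}\cap\OO_{\LL,\pe'}$ is Diophantine. By weak approximation, $\OO_{\LL,\pe}$ is the sum of the two such rings given by two different choices of $\pe'$.
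\end{proof}

Consequently, any comparison of the valuations of two elements at all primes above a fixed prime of $K$ is Diophantine. This covers $x\equiv_\el y\pmod\lambda$, and $x\equiv y\pmod{\el^s}$ for a fixed integer $s$. It also shows that $\OO_\LL^\times$ is Diophantine, as are the groups of elements that are units outside the primes above $\qu$, above $\el$, or above $\elb$.

\subsection{Approximate scalars}
Condition~\ref{C} is used only in the next lemma. The idea of approximating integers by ratios of local parameters comes from \cite{Poonen2002, CPZ, MRS}.

\begin{lem}\label{lem T}
There is a Diophantine set $T\subseteq K$ whose closure in $K\otimes\Q_p$ contains $\Z_p$, both for $p=\ell$ and for $p=q$.
\end{lem}
\begin{proof}
It suffices to treat one $p$ at a time and take the union. Embed an affine neighborhood $V$ of the origin of $A$ as a closed subvariety of an affine space over $k_0$, with the origin at $0$. Fix an embedding $\overline{\Q}\to\overline{\Q_p}$. Choose $s\in\N$ so that the points of $V(\overline{\Q_p})$ with all coordinates divisible by $p^s$ lie in a torsion-free subgroup of $A(\overline{\Q_p})$. Let $W$ be the set of points of $V(L)$ whose coordinates are divisible by $p^s$ at every prime above $p$. It is Diophantine by Lemma~\ref{lem valuation}.

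Let $Q\in W$ and $\sigma\in\Gal(\overline{\Q}/k_0)$. Both $Q$ and $\sigma Q$ lie in that torsion-free subgroup. Moreover $\sigma Q-Q$ is torsion, since $A(L)/A(k_0)$ is. Hence $\sigma Q=Q$, and so $W\subseteq A(k_0)$.

Take $P\in A(k_0)$ of infinite order. After replacing $P$ by a multiple, we may assume that $p^jP\to0$ at every prime $\pe\mid p$ of $k_0$. The logarithm of $P$ at each $\pe$ is a non-zero tangent vector. So there is a linear form $f$ in the coordinates, with integer coefficients, that vanishes on none of these vectors. For $m\in\Z$ and large $j$, the points $p^jP$ and $mp^jP$ lie in $W$, and $f(mp^jP)/f(p^jP)\to m$ in $k_0\otimes\Q_p$. Thus we may take the set of all $f(Q')/f(Q)$ with $Q,Q'\in W$ and $f(Q)\neq0$.
\end{proof}

Let $\cS$ be the set of non-zero $\lambda\in T$ such that $\lambda\equiv0\pmod{\el^{2c+1}}$ and, for each $i$, there is $\delta_i\in\OO_\LL^\times$ with
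\[
\delta_i\equiv_\el1+\lambda\omega_i\pmod{\lambda^2}.
\]
This set is Diophantine. The next lemma says that its elements are approximately in $\Z_\ell$.

\begin{lem}\label{lem S}
The following hold.
\begin{enumerate}
\item Let $\lambda\in\cS$. Then $s\coloneqq\ord_w\lambda$ is an integer independent of $w\mid\el$, and $\lambda\equiv\tau(\lambda)\pmod{\el^{2s-2c}}$.
\item Every sufficiently small non-zero $\xi\in\Z_\ell$ is a limit of elements of $\cS$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $s\coloneqq\min_{w\mid\el}\ord_w\lambda$. By Lemma~\ref{lem c}, we have $0=\Lambda(\delta_i)\equiv\tau(\lambda\omega_i)\pmod{\el^{2s-c}}$ for all $i$, and hence $\lambda\equiv\tau(\lambda)\pmod{\el^{2s-2c}}$. Since $2s-2c>s$, we get $\ord_\ell\tau(\lambda)=s$, and then $\ord_w\lambda=s$ for every $w\mid\el$.

For the second assertion, let $\lambda\in T$ be close enough to $\xi$. By Lemma~\ref{lem approx} for $K$, there are units $\delta_i$ arbitrarily close to $\exp(\xi\omega_i)$. Since $\omega_i\in\ell\OO_K$, we have $\exp(\xi\omega_i)\equiv_\el1+\xi\omega_i\pmod{\xi^2}$. So $\lambda\in\cS$.
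\end{proof}

\subsection{Integers as valuations}
Put $\cZ\coloneqq\varpi^\Z\OO_\LL^\times$, and write $[x]\coloneqq m$ for $x\in\varpi^m\OO_\LL^\times$. Then
\begin{equation}\label{eq Z}
\Lambda(x)=[x]\log\varpi\qquad(x\in\cZ).
\end{equation}
We define $\overline{\cZ}\coloneqq\overline{\varpi}^\Z\OO_\LL^\times$ and $[\,\cdot\,]$ on it in the same way.

\begin{lem}\label{lem Z}
The sets $\cZ$ and $\overline{\cZ}$ are Diophantine.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem S} to $\elb$. It shows that $x\in\cZ$ if and only if $x$ is a unit outside $\elb$ and there are $\lambda,\lambda'\in\overline{\cS}$ with $\ord_wx=h\ord_w(\lambda/\lambda')$ for all $w\mid\elb$. The case of $\overline{\cZ}$ is symmetric.
\end{proof}

\begin{convention}
A subset of $\Z^i\times\LL^j$ is called Diophantine if its inverse image in $\cZ^i\times\LL^j$ is Diophantine.
\end{convention}

Linear equations and inequalities between integers are Diophantine in this sense, because $[xy]=[x]+[y]$, and $[x]\geq0$ means that $x$ is integral above $\elb$. Our goal is to show that multiplication on $\N$ is Diophantine.

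Several relations below come with two properties: a consequence~(a) that holds whenever the relation does, and a supply~(b) of tuples that satisfy it. We shall not need to know these relations exactly.

\begin{lem}\label{lem Small}
There is a Diophantine relation $\Small(z,n)$ on $\LL\times\N$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Small(z,n)$ implies $z\equiv0\pmod{\el^n}$.
\item For each $n$, the relation $\Small(z,n)$ holds for all $z$ sufficiently close to $0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Small(z,n)$ say that there are $x\in\cZ$ and $y\in\overline{\cZ}$ with
\[
[x]=n+2c,\qquad [y]\geq1,\qquad y\equiv_{\elb}1\pmod x,\qquad z\equiv_\el0\pmod y.
\]
Then $y\equiv1\pmod{\elb^{\,n+2c}}$. By Lemma~\ref{lem c} and \eqref{eq Z} for $\elb$, the number $[y]\log\overline{\varpi}$ is divisible by $\ell^{n+c}$. So $\ell^n$ divides $[y]$, and $\ord_wy=h[y]\geq n$ for $w\mid\el$. This proves (a). For (b), take $x=\varpi^{n+2c}$ and $y=\overline{\varpi}^{\,m}$ with $m=\ell^{h(n+2c)}$.
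\end{proof}

\begin{lem}\label{lem Grow}
There is a Diophantine relation $\Grow(e,n)$ on $\N^2$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Grow(e,n)$ implies $e\geq2^n$.
\item For each $n$, there is $e$ with $\Grow(e,n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Grow(e,n)$ say that $\Small(x-1,n+2c)$ holds for some $x\in\cZ$ with $[x]=e$. As in the last proof, this implies $\ell^n\mid e$. For (b), take $x=\varpi^e$ with $e$ a large power of $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm main} and Corollary~\ref{cor Galois}}\label{section proof}

\subsection{Ratios of integers}
The following proposition is the main step. It turns a ratio of two valuations into an element of $\LL$, up to an error. It is essential that $t(r)$ does not depend on the precision $n$.

\begin{prop}\label{prop Ratio}
There is a Diophantine relation $\Ratio(a,b,z,n)$ on $\N^2\times\LL\times\N$ with the following properties.
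\begin{enumerate}[label=(\alph*)]
\item $\Ratio(a,b,z,n)$ implies that $z$ is integral above $\el$ and $z\equiv a/b\pmod{\el^n}$.
\item For each $r\in\N$, there is $t(r)\in\N$ such that $\Ratio(rb,b,r,n)$ holds for all $b\in t(r)\N$ and all $n\in\N$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Ratio(a,b,z,n)$ say that $z$ is integral above $\el$ and that there are
\[
x_1,x_2\in\cZ,\qquad u,u'\in T\setminus\{0\},\qquad\beta_1,\beta_2\in\LL,\qquad\lambda_1,\lambda_2\in\cS
\]
and $\qu$-units $y_1,y_2,y_1',y_2'$ that satisfy the following for $i=1,2$.
\begin{enumerate}[label=(\roman*)]
\item We have $v(u)\geq1$ and $v(u')\geq1$, and for all $w\in X$,
\[
v_w(\beta_i(1-\beta_i))\geq v(uu'),\qquad v_w(y_i)=v_w(1-\beta_i+\beta_iu),\qquad v_w(y_i')=v_w(1-\beta_i+\beta_iu').
\]
\item We have $[x_1]=b$, $[x_2]=a$, and $\Small(y_i/x_i-1,\,n+b+2c)$.
\item We have $\Small(\lambda_1,n+2c)$, $y_i'\equiv_\el1+\lambda_i\pmod{\lambda_1^2}$, and $\lambda_2\equiv_\el z\lambda_1\pmod{\lambda_1^2}$.
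\end{enumerate}
This relation is Diophantine by \S\ref{section lemmas}.

First we prove (a). By (i), at each $w\in X$ one of $\beta_i$ and $1-\beta_i$ is a unit and the other has valuation at least $v(uu')$. Let $B_i$ be the set of $w\in X$ at which $\beta_i$ is a unit. On $B_i$ we have $v_w(y_i)=v(u)$ and $v_w(y_i')=v(u')$. Outside $B_i$ both valuations are $0$. Hence Lemma~\ref{lem integral} gives
\begin{equation}\label{eq product}
\Lambda(y_i)=\kappa\,v(u)\,\mu(B_i),\qquad\Lambda(y_i')=\kappa\,v(u')\,\mu(B_i).
\end{equation}

Let $s\geq n+2c$ be the common value of $\ord_w\lambda_1$ for $w\mid\el$. By (iii), we have $\lambda_2\equiv0\pmod{\el^s}$. Lemmas~\ref{lem c} and \ref{lem S} then give
\[
\Lambda(y_i')\equiv\tau(\lambda_i)\equiv\lambda_i\pmod{\el^{2s-2c}}.
\]
In particular $\ord_\ell\Lambda(y_1')=s$, so $\mu(B_1)\neq0$. We also get $\Lambda(y_2')\equiv z\Lambda(y_1')\pmod{\el^{2s-2c}}$. Put $\rho\coloneqq\mu(B_2)/\mu(B_1)$. By \eqref{eq product},
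\[
\rho=\Lambda(y_2')/\Lambda(y_1')\equiv z\pmod{\el^n},
\]
and so $\rho\in\Z_\ell$.

By \eqref{eq product} again, $\Lambda(y_2)=\rho\Lambda(y_1)$. By (ii) and Lemma~\ref{lem c}, we have $\Lambda(y_i)\equiv\Lambda(x_i)\pmod{\el^{n+b+c}}$. Hence $(a-\rho b)\log\varpi$ is divisible by $\ell^{n+b+c}$, by \eqref{eq Z}. Since $\ord_\ell\log\varpi\leq c$ and $\ord_\ell b\leq b$, we conclude that $a/b\equiv\rho\equiv z\pmod{\el^n}$.

Next we prove (b). By \ref{B}, some $M=K_m$ has at least $r$ primes above $\qu$. Let $B_1\subseteq X$ be the set of primes above one of them, and $B_2$ the set of primes above $r$ of them. Then $\mu(B_2)=r\mu(B_1)$. Let $h'$ be the product of $v(q)$ and the class number of $M$. There are $\qu$-units $g_1,g_2\in M$ such that $v_w(g_i)$ is $h'$ on $B_i$ and $0$ outside $B_i$. By Lemma~\ref{lem integral}, the number $\theta\coloneqq\Lambda(g_1)$ is not zero, and $\Lambda(g_2)=r\theta$. Let $t_1\in\N$ satisfy the second assertion of Lemma~\ref{lem approx} for both $g_1$ and $g_2$. We choose $t(r)\in\N$ such that
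\[
t(r)\log\varpi\in t_1\theta\Z_\ell .
\]

Now let $b\in t(r)\N$ and $n\in\N$. Take $x_1=\varpi^b$ and $x_2=\varpi^{rb}$. We can choose $e\in t_1\N$ with $e\theta$ as close to $b\log\varpi$ as we wish. By Lemma~\ref{lem approx}, we can then choose $y_i\in g_i^e\OO_M^\times$ close enough to $x_i$ for (ii) to hold.

Next take $e'\in t_1\N$ divisible by a large power of $\ell$, and put
\[
\xi_1\coloneqq\exp(e'\theta)-1,\qquad\xi_2\coloneqq\exp(re'\theta)-1.
\]
These are small non-zero elements of $\Z_\ell$, and $\xi_2\equiv r\xi_1\pmod{\xi_1^2}$. Choose $\lambda_i\in\cS$ close to $\xi_i$ by Lemma~\ref{lem S}, and $y_i'\in g_i^{e'}\OO_M^\times$ close to $1+\xi_i$ by Lemma~\ref{lem approx}. Then (iii) holds with $z=r$.

Finally, $v(q)$ divides $h'$, so by Lemma~\ref{lem T} there are $u,u'\in T$ with $v(u)=eh'$ and $v(u')=e'h'$. Choose $\beta_i\in M$ that is $w$-adically close to $1$ for $w\in B_i$ and close to $0$ for $w\in X\setminus B_i$. Then (i) holds.
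\end{proof}

\begin{cor}\label{cor Equal}
There is a Diophantine relation $\Equal(a,b,a',b')$ on $\N^4$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Equal(a,b,a',b')$ implies $ab'=a'b$.
\item $\Equal(rb,b,rb',b')$ holds for all $r\in\N$ and $b,b'\in t(r)\N$.
\end{enumerate}
\end{cor}
\begin{proof}
Put $n\coloneqq2(a+b+a'+b')$, and require $\Ratio(a,b,z,n)$ and $\Ratio(a',b',z,n)$ for some $z$. Then $ab'-a'b$ is divisible by $\ell^n$ and has absolute value less than $2^n$. This proves (a), and (b) follows from Proposition~\ref{prop Ratio}.
\end{proof}

\subsection{An irrational rotation}
Put $\alpha\coloneqq\varpi/\overline{\varpi}\in\C$. It has absolute value $1$ and is not a root of unity. For $j\in\N$, the difference $\varpi^j-\overline{\varpi}^{\,j}$ is a non-zero element of $\OO_F$. Hence
\begin{equation}\label{eq Liouville}
\abs{\alpha^j-1}\geq\abs{\varpi}^{-\abs{j}}\qquad(j\in\Z\setminus\{0\}).
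\end{equation}
Note that $\abs{\varpi}\geq2$, because $h\geq2$.

\begin{prop}\label{prop Bohr}
The set $\mathcal{B}\coloneqq\{(j,e)\in\N^2\mid\abs{\alpha^j-1}\leq\abs{\varpi}^{-e}\}$ is Diophantine.
\end{prop}
\begin{proof}
Write $2\varpi^m=\gamma_m+\gamma_m'\sqrt{-d}$ with $\gamma_m,\gamma_m'\in\Z$. Then $(j,e)\in\mathcal{B}$ if and only if
\begin{equation}\label{eq inequality}
d\gamma_j'^2\,(\gamma_e^2+d\gamma_e'^2)\leq\gamma_j^2+d\gamma_j'^2.
\end{equation}
Put
\[
f(Z_1,\dots,Z_8)\coloneqq Z_1^2+dZ_2^2-dZ_2^2(Z_3^2+dZ_4^2)-Z_5^2-Z_6^2-Z_7^2-Z_8^2,
\]
and let $C\in\N$ be a large constant, to be fixed below. We claim that $(j,e)\in\mathcal{B}$ if and only if there are $a_i,b_i\in\N$ and $z_i\in\LL$ for $1\leq i\leq16$, and $x,x'\in\cZ$, that satisfy the conditions below. In them we abbreviate
\[
H\coloneqq j+e+\sum_{i=1}^{16}(a_i+b_i),\qquad n\coloneqq CH,\qquad Z_i\coloneqq z_i-z_{i+8}\quad(1\leq i\leq 8).
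\]
\begin{enumerate}[label=(\roman*)]
\item $\Ratio(a_i,b_i,z_i,n)$ holds for all $i$, and $f(Z_1,\dots,Z_8)=0$.
\item We have $[x]=j$, $[x']=e$, and $x\equiv x'\equiv1\pmod{\el^2}$.
\item We have $\Small(2x-Z_1-Z_2\sqrt{-d},\,n)$ and $\Small(2x'-Z_3-Z_4\sqrt{-d},\,n)$.
\end{enumerate}

Suppose that \eqref{eq inequality} holds. By the four-square theorem, $f$ has a zero in $\Z^8$ that begins with $\gamma_j,\gamma_j',\gamma_e,\gamma_e'$. Write its coordinates as $z_i-z_{i+8}$ with all $z_i\in\N$. The conditions then hold with $b_i=t(z_i)$, $a_i=z_ib_i$, $x=\varpi^j$ and $x'=\varpi^e$.

Conversely, suppose that (i)--(iii) hold. Put $\rho_i\coloneqq a_i/b_i-a_{i+8}/b_{i+8}\in\Q$ for $1\leq i\leq8$. Each $Z_i$ is integral above $\el$ and congruent to $\rho_i$ modulo $\el^n$. Hence
\[
f(\rho_1,\dots,\rho_8)\equiv0\pmod{\el^n}.
\]
Put $\eta\coloneqq(\rho_1+\rho_2\sqrt{-d})/2\in F$. Then $x\equiv\eta\pmod{\el^{n-1}}$, so $\eta\equiv1\pmod{\el^2}$. By Lemma~\ref{lem c} and \eqref{eq Z},
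\[
\log\eta=\Lambda(\eta)\equiv\Lambda(x)=\log\varpi^j\pmod{\el^{n-1-c}}.
\]
The logarithm is an isometry on $1+\ell^2\Z_\ell$, so $\eta\equiv\varpi^j\pmod{\el^{n-1-c}}$. In the same way, $\eta'\coloneqq(\rho_3+\rho_4\sqrt{-d})/2$ is congruent to $\varpi^e$ modulo $\el^{n-1-c}$.

Put $b\coloneqq\prod_ib_i\leq H^{16}$. The three numbers
\[
b^4f(\rho_1,\dots,\rho_8),\qquad2b(\eta-\varpi^j),\qquad2b(\eta'-\varpi^e)
\]
lie in the ideal $\el^{n-1-c}$ of $\OO_F$. Their absolute values are at most $C_1^H$, where $C_1$ depends only on $d$ and $\varpi$. On the other hand, a non-zero element of this ideal has absolute value at least $\ell^{(CH-1-c)/2}$. So if $C$ is large enough in terms of $C_1$ and $c$, all three numbers vanish. Then $(\rho_1,\dots,\rho_4)=(\gamma_j,\gamma_j',\gamma_e,\gamma_e')$, and $f(\rho_1,\dots,\rho_8)=0$ gives \eqref{eq inequality}.
\end{proof}

We now remove the divisibility condition from Proposition~\ref{prop Ratio}. The point is that $\alpha^{b'}$ can be close to $\alpha$ even when $b'$ is highly divisible.

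\begin{prop}\label{prop Value}
There is a Diophantine relation $\Val(m,z,n)$ on $\N\times\LL\times\N$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Val(m,z,n)$ implies $z\equiv m\pmod{\el^n}$.
\item $\Val(m,m,n)$ holds for all $m,n\in\N$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Val(m,z,n)$ say that there are $a,b,a',b',e\in\N$ with
\begin{gather*}
\Ratio(a,b,z,n),\qquad\Equal(a,b,a',b'),\qquad\Grow(e,2(a+b+m)),\\
(b'-1,e)\in\mathcal{B},\qquad(a'-m,e)\in\mathcal{B}.
\end{gather*}

For (a), it suffices to show that $j\coloneqq bm-a$ is zero. Since $ab'=a'b$, we have $j=a(b'-1)-b(a'-m)$. Therefore
\[
\abs{\alpha^j-1}\leq a\abs{\alpha^{b'-1}-1}+b\abs{\alpha^{a'-m}-1}\leq(a+b)\abs{\varpi}^{-e}.
\]
We also have $e\geq4^{a+b+m}>(a+b+m)^2\geq\abs{j}+a+b$. Hence $\abs{\alpha^j-1}<\abs{\varpi}^{-\abs{j}}$, and \eqref{eq Liouville} gives $j=0$.

For (b), take $b=t(m)$ and $a=mb$, and choose $e$ by Lemma~\ref{lem Grow}. The positive powers of $\alpha^{t(m)}$ are dense in the unit circle. So there is $b'\in t(m)\N$ with $b'>1$ and $\abs{\alpha^{b'-1}-1}\leq\abs{\varpi}^{-e}/m$. Put $a'\coloneqq mb'$. Then $a'-m=m(b'-1)$, so all the conditions hold.
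\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm main}]
Let $m_1,m_2,m_3\in\N$ and put $n\coloneqq2(m_1+m_2+m_3)$. We claim that $m_3=m_1m_2$ if and only if there are $z_1,z_2\in\LL$ with
\[
\Val(m_1,z_1,n),\qquad\Val(m_2,z_2,n),\qquad\Val(m_3,z_1z_2,n).
\]
If $m_3=m_1m_2$, we take $z_i=m_i$. Conversely, these relations imply that $\ell^n$ divides $m_3-m_1m_2$, which has absolute value less than $2^n$. This proves the claim.

Thus $[\,\cdot\,]$ maps the Diophantine set $\{x\in\cZ\mid[x]\geq1\}$ onto $\N$, and the inverse images of equality and of the graphs of addition and multiplication are Diophantine. This is a Diophantine interpretation of $(\N,+,\times)$ in $R$. It uses finitely many fixed polynomials, whose coefficients lie in one number field. So any polynomial equation over $\N$ can be translated effectively into a system over that field which is solvable in $R$ if and only if the equation is solvable in $\N$. The undecidability now follows from \cite{Matiyasevich}.
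\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor Galois}]
Let $L$ be Galois over the number field $k$, and write $L$ as an increasing union of finite Galois extensions $k_n/k$. Since $L$ is not big, $\ord_\ell[k_n:k]$ is bounded for some $\ell$. After discarding finitely many $k_n$, we obtain \ref{A}. Some prime $\qu_0$ of $k_0$ has infinitely many primes of $L$ above it, and \ref{B} holds for it because $k_n/k_0$ is Galois. Condition~\ref{C} is assumed. Condition~\ref{D} holds by Proposition~\ref{prop Schanuel}, for any $F$ in which $\ell$ and the prime number $q$ below $\qu_0$ split.
\end{proof}

\section{Examples}\label{section examples}
We give two families of fields that satisfy \ref{A}, \ref{B} and \ref{C} unconditionally and are not covered by Theorem~\ref{thm MRS}.

\subsection{Towers of cyclic extensions of growing prime degree}
We use the following case of a theorem of Mazur and Rubin \cite[Theorem~1.2]{MR}. Let $E$ be an elliptic curve without complex multiplication over a number field $M$. Then there is a set of primes $p$ of positive density with the following property. For every finite set of places of $M$, there are infinitely many cyclic extensions $M'/M$ of degree $p$ in which these places split completely and $E(M')=E(M)$.

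\begin{example}
Let $\ell$ be a prime number, $k_0$ a number field that contains $\sqrt[3]{2}$, and $E/k_0$ an elliptic curve of positive rank without complex multiplication. Choose inductively cyclic extensions $k_{n+1}/k_n$ of prime degree greater than $\ell+n$, in which the primes above $\ell$ split completely and $E(k_{n+1})=E(k_n)$. Then $L=\bigcup_nk_n$ satisfies \ref{A}, \ref{B} and \ref{C} with $q=\ell$. So Hilbert's Tenth Problem over $\OO_L[1/\ell]$ is undecidable under Conjecture~\ref{conj Schanuel}. Here infinitely many primes divide the degree of $L$. Theorem~\ref{thm MRS} does not apply, because $x^3-2$ is irreducible over every totally real field.
\end{example}

\subsection{Extensions of $\Q(\sqrt{-7})$ with restricted ramification}
Put $k\coloneqq\Q(\sqrt{-7})$, and write $2\OO_k=\pe\overline{\pe}$ and $\mathfrak{s}\coloneqq\sqrt{-7}\,\OO_k$. Let $r>3$ be a prime with $r\equiv3\pmod8$ that is inert in $k$, for instance $r=19$. Let $L_r$ be the maximal pro-$2$-extension of $k$ that is unramified outside $\{\pe,\mathfrak{s},r\}$ and has ramification index at most $2$ at $\mathfrak{s}$ and at $r$. Let $E$ be the twist of $X_0(49)$ by $\Q(\sqrt{-r})$. It has complex multiplication by $\OO_k$ and good reduction outside $7r$. By \cite[Theorem~1.4]{CLTZ}, the group $E(\Q)$ has rank $1$.

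\begin{prop}\label{prop example}
The curve $E$ has finite positive rank over $L_r$. The group $\Gal(L_r/k)$ has no open abelian subgroup, and $L_r$ is not a finite extension of a totally real field.
\end{prop}
\begin{proof}
Let $k_\infty$ be the maximal pro-$2$-extension of $k$ unramified outside $\pe$. The abelianization of its Galois group is $\Z_2^\times/\{\pm1\}$, so $k_\infty/k$ is a $\Z_2$-extension. Both $\sqrt{-7}$ and $r$ are congruent to $\pm3$ modulo $8$ in $k_\pe=\Q_2$. Hence $k_\infty$ has a single prime above each of $\mathfrak{s}$ and $r$. The pro-$2$-group $\Gal(L_r/k_\infty)$ is generated by the conjugates of inertia groups at these two primes. It is therefore generated by two elements of order at most $2$, and so it has a procyclic subgroup of index at most $2$. It follows that every closed subgroup of $\Gal(L_r/k)$ is generated by three elements.

The inertia groups at $\mathfrak{s}$ and $r$ act on the $2$-adic Tate module of $E$ through $\OO_k^\times=\{\pm1\}$ \cite[Theorem~6]{ST}. Hence $k(E[\pe^\infty])\subseteq L_r$, and $E$ has good reduction everywhere over $k(E[\pe^2])$. Let $M$ be a number field with $k(E[\pe^2])\subseteq M\subseteq L_r$. Dividing a point of $E(M)$ by the powers of a generator of $\pe$ gives a pro-$2$-extension of $M$ unramified outside $\pe$, and this extension lies in $L_r$ by maximality. So Kummer theory gives an injection
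\[
E(M)\otimes_{\OO_k}\OO_{k,\pe}\longrightarrow H^1(\Gal(L_r/M),T_\pe E).
\]
The right-hand side has $\Z_2$-rank at most $3$. Thus $E(M)$ has rank at most $6$ for all such $M$, which proves the first assertion. If $\Gal(L_r/M)$ were abelian, the right-hand side would be finite, since the action on $T_\pe E$ is non-trivial. This is impossible because $E(M)$ is infinite.

Finally, suppose that $L_r$ is finite over a totally real field $L^+$. Then $L^+k/k$ is infinitely ramified at $\pe$ and unramified at $\overline{\pe}$. But the non-trivial automorphism of $L^+k/L^+$ exchanges $\pe$ and $\overline{\pe}$, a contradiction.
\end{proof}

\begin{cor}
Let $\ell$ be a prime number not dividing $14r$, and assume Conjecture~\ref{conj Schanuel} for $\ell$. Then Hilbert's Tenth Problem over $\OO_{L_r}[1/\ell]$ is undecidable.
\end{cor}
\begin{proof}
A decomposition group above $\ell$ is procyclic, so it has infinite index in $\Gal(L_r/k)$ by Proposition~\ref{prop example}. Hence Theorem~\ref{thm main} applies with $q=\ell$, by Propositions~\ref{prop example} and \ref{prop Schanuel}.
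\end{proof}

\begin{thebibliography}{99}
\bibitem{ABHS} L.~Alp\"oge, M.~Bhargava, W.~Ho and A.~Shnidman, \emph{Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field}, arXiv:2501.18774.
\bibitem{Brumer} A.~Brumer, \emph{On the units of algebraic number fields}, Mathematika \textbf{14} (1967), 121--124.
\bibitem{CM} F.~Calegari and B.~Mazur, \emph{Nearly ordinary Galois deformations over arbitrary number fields}, J. Inst. Math. Jussieu \textbf{8} (2009), 99--177.
\bibitem{CLTZ} J.~Coates, Y.~Li, Y.~Tian and S.~Zhai, \emph{Quadratic twists of elliptic curves}, Proc. London Math. Soc. \textbf{110} (2015), 357--394.
\bibitem{CPZ} G.~Cornelissen, T.~Pheidas and K.~Zahidi, \emph{Division-ample sets and the Diophantine problem for rings of integers}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 727--735.
\bibitem{Denef} J.~Denef, \emph{Diophantine sets over algebraic integer rings. II}, Trans. Amer. Math. Soc. \textbf{257} (1980), 227--236.
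\bibitem{Dittmann} P.~Dittmann, \emph{Irreducibility of polynomials over global fields is diophantine}, Compos. Math. \textbf{154} (2018), 761--772.
\bibitem{HT} H.~Hida and J.~Tilouine, \emph{On the anticyclotomic main conjecture for CM fields}, Invent. Math. \textbf{117} (1994), 89--147.
\bibitem{KP} P.~Koymans and C.~Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.
\bibitem{Maire} C.~Maire, \emph{On the $\Z_\ell$-rank of abelian extensions with restricted ramification}, J. Number Theory \textbf{92} (2002), 376--404.
\bibitem{Matiyasevich} Yu.~Matiyasevich, \emph{Enumerable sets are Diophantine}, Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.
\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Diophantine stability} (with an appendix by M.~Larsen), Amer. J. Math. \textbf{140} (2018), 571--616.
\bibitem{MRbig} B.~Mazur and K.~Rubin, \emph{Big fields that are not large}, arXiv:2004.08989.
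\bibitem{MRS} B.~Mazur, K.~Rubin and A.~Shlapentokh, \emph{Existential definability and diophantine stability}, arXiv:2208.09963.
\bibitem{MRS2026} B.~Mazur, K.~Rubin and A.~Shlapentokh, \emph{The first-order theory of the ring of integers of any abelian extension of $\Q$ is undecidable}, arXiv:2611.19103.
\bibitem{OpenAI} OpenAI, preprint announcing a proof of the $p$-adic Schanuel conjecture, December 2026, as reported in \emph{Varying-prime rigidity for $p$-adic exponentials and abelian formal groups}, arXiv:2612.39936, \S1.
\bibitem{Pheidas} T.~Pheidas, \emph{Hilbert's tenth problem for fields of rational functions over finite fields}, Invent. Math. \textbf{103} (1991), 1--8.
\bibitem{Poonen2002} B.~Poonen, \emph{Using elliptic curves of rank one towards the undecidability of Hilbert's Tenth Problem over rings of algebraic integers}, arXiv:math/0204001.
\bibitem{Poonen2009} B.~Poonen, \emph{Characterizing integers among rational numbers with a universal-existential formula}, Amer. J. Math. \textbf{131} (2009), 675--682.
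\bibitem{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.
\bibitem{Shlapentokh} A.~Shlapentokh, \emph{Rings of algebraic numbers in infinite extensions of $\Q$ and elliptic curves retaining their rank}, arXiv:0705.4324.
\bibitem{Yanagisawa} T.~Yanagisawa, \emph{On finiteness properties of the unramified Iwasawa module of a $\Z_p$-extension with restricted ramification}, arXiv:2606.22324.
\end{thebibliography}

\end{document}
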